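\documentclass[12pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dir}{\slashed{\partial}}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dirac-harmonic maps into spheres]{Regularity and Energy Identities for Dirac-Harmonic Maps into Spheres from One Potential Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorems of Chen, Jost, Li and Wang that weakly Dirac-harmonic maps from a surface to $\Sp^n$ are smooth and satisfy the energy identities. Both follow from one bound for the potential $\int(|d\phi|+|\psi|^2)/|z-a|$, which comes directly from Cauchy's formula.
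\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemann surface with a conformal metric and a spin structure. To a map $\phi:M\to\Sp^n$ and a spinor field $\psi$ with values in $\phi^{-1}T\Sp^n$ one assigns the action
\[
\int_M|d\phi|^2+\la\psi,\slashed D\psi\ra ,
\]
where $\slashed D$ is the Dirac operator along $\phi$. Its critical points are the Dirac-harmonic maps of Chen, Jost, Li and Wang \cite{CJLW1}. In \cite{CJLW2} these authors proved two theorems about them. First, every weak solution is smooth. Second, if the energies $E(\phi_k)=\int|d\phi_k|^2$ and $E(\psi_k)=\int|\psi_k|^4$ of a sequence of solutions are bounded and $(\phi,\psi)$ is its weak limit, then along a subsequence
\[
\lim_{k\to\infty}E(\phi_k)=E(\phi)+\sum_{i,l}E(\sigma_i^l),\qquad
\lim_{k\to\infty}E(\psi_k)=E(\psi)+\sum_{i,l}E(\xi_i^l)
\]
for finitely many Dirac-harmonic spheres $(\sigma_i^l,\xi_i^l)$.

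We prove both results in full (Theorems \ref{reg} and \ref{EI}) from a single inequality. Put $\rho=(|d\phi|^2+|\psi|^4)^{1/2}$. For any weak solution of energy $E=\int\rho^2$ on the disk $\{|z|<5\}$,
\begin{equation}\label{key}
\sup_{|a|<1}\int_{|z|<1}\frac{\rho(z)}{|z-a|}\,d^2z\le C\sqrt E\,(1+E).
\end{equation}
When $E$ is small, \eqref{key} makes the equations a contraction in $L^\infty$, so $d\phi$ and $\psi$ are bounded in one step. For a sequence, we show that $\rho_k\le\delta\sum_l|z-a_k^l|^{-1}$ outside the bubbles, where $a_k^l$ are their centers and $\delta$ is arbitrarily small. Multiplying by $\rho_k$ and applying \eqref{key} shows that no energy remains there, whatever the number of bubbles.

In \cite{CJLW2}, continuity comes from Wente's lemma \cite{W}, as in H\'elein's work on harmonic maps \cite{H}. Smoothness and the small energy estimates then require two further arguments. The energy identities use the Hardy space, the Lorentz space duality of Lin--Rivi\`ere \cite{LR}, a separate neck estimate for the spinor, and the induction of Ding--Tian \cite{DT}. General targets, which we do not treat, were reached by Wang--Xu \cite{WX} and Chen--Jost--Wang--Zhu \cite{CJWZ} for regularity, using gauge transformations, and by Zhao \cite{Z} for the identities, using neck estimates and the Hopf differential; see also \cite{JLZ}. For harmonic maps into spheres, Chang--Wang--Yang \cite{CWY} and recently Di Fratta \cite{DF} replace Wente's lemma by $L^p$ estimates and a decay iteration, which give H\"older continuity as a first step.

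The proof below needs no Wente lemma, Hardy or Lorentz spaces, elliptic $L^p$ estimates, decay iteration, analysis on long cylinders, or induction over a bubble tree. From elliptic theory it takes only Weyl's lemma and the classical properties of the Cauchy transform.

Several of its ingredients are borrowed. The conserved current is that of \cite{CJLW2}; see also \cite{Br}. Subtracting a constant on each circle is the device in the classical proof of Wente's lemma \cite{BC1}, and the advantage of a first order equation such as $\nabla\phi=J\phi$ was pointed out by Laurain--Rivi\`ere \cite[Section 5]{LaR}. The bound for $d\phi$ in \eqref{key} also follows from the known $L^{2,1}$ estimate \cite{H}, and the bound for $\psi$ is of Stein--Weiss type \cite{SW}. Lemma \ref{sim} is the similarity principle \cite{V}, in the form that H\'elein \cite[Chapter 4]{H} used for $L^{2,1}$ coefficients; see also \cite{Sh}. In Section 3 we use the compactness argument of Sacks--Uhlenbeck \cite{SU}, the separation condition of Brezis--Coron \cite{BC2}, the point selection of \cite{Sc}, and an exhaustion of bubbles in the spirit of \cite{DHR}. The last step is a pointwise substitute for the duality in \cite{LR}. Our contribution is the direct proof of \eqref{key} and the reduction of both theorems to it.

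\section{Regularity of weakly Dirac-harmonic maps}

We write $\la\cdot,\cdot\ra$ for the real inner product of spinors and $\dir=e_\alpha\cdot\nabla_{e_\alpha}$ for the Dirac operator of $M$. Repeated indices are summed. Clifford multiplication by a unit vector is a skew-symmetric isometry. Using $\Sp^n\subset\R^{n+1}$, we regard $\phi=(\phi^m)$ as $n+1$ functions and $\psi=(\psi^m)$ as $n+1$ spinors, with
\begin{equation}\label{con}
|\phi|=1,\qquad \phi^i\psi^i=0 .
\end{equation}
With $\mu:=\nabla\phi^i\cdot\psi^i$ and $\Delta=\dv\nabla$, the Euler--Lagrange equations are
\begin{equation}\label{EL}
\Delta\phi^m=-|d\phi|^2\phi^m+\la\mu,\psi^m\ra,\qquad \dir\psi^m=-\phi^m\mu ,
\end{equation}
as in the computation proving \cite[Proposition 2.1]{CJLW2}. Note that $|\mu|\le|d\phi||\psi|$.

\begin{defi}
A pair $(\phi,\psi)\in W^{1,2}\times L^4$ is a \emph{weakly Dirac-harmonic map}, or \emph{weak solution}, if \eqref{con} holds almost everywhere and \eqref{EL} holds in the sense of distributions.
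\end{defi}

In \cite{CJLW2} it is assumed that $\psi\in W^{1,4/3}$. Since $W^{1,4/3}\subset L^4$, our class contains theirs. We call $\rho=(|d\phi|^2+|\psi|^4)^{1/2}$ the \emph{density} and set
\[
E(\phi;G)=\int_G|d\phi|^2,\qquad E(\psi;G)=\int_G|\psi|^4,\qquad E(\phi,\psi;G)=\int_G\rho^2 ,
\]
omitting $G$ when it is the whole domain. We write $D_r(a)$ for a disk in $\CC$, $D_r=D_r(0)$, $D=D_1$, and $d^2z$ for Lebesgue measure. Constants $C$ depend only on $n$.

In a chart where the metric is $\lambda^2|dz|^2$, one has $\dir\psi=\lambda^{-3/2}\dir_{0}(\lambda^{1/2}\psi)$, where $\dir_0$ is the Euclidean Dirac operator \cite{Hi}. Hence $(\phi,\lambda^{1/2}\psi)$ solves \eqref{EL} for the Euclidean metric, with the same two energies. In local questions we therefore use the Euclidean metric. Likewise, the \emph{rescaling at $(a,r)$},
\[
\big(\phi(a+rz),\ r^{1/2}\psi(a+rz)\big),
\]
is a solution with density $r\rho(a+rz)$ and the same energies on corresponding sets.

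On $\CC$ a spinor is a pair $\psi^m=(f^m,g^m)$ of complex functions, and $\dir(f,g)=2(\db g,-\partial f)$, where $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. Put
\[
W=2\partial\phi,\qquad V=(\overline{f^m},g^m)_{1\le m\le n+1}.
\]
Then $|W|=|d\phi|$, $|V|=|\psi|$, $2\db W=\Delta\phi$ and $2|\db V|=|\dir\psi|$. So \eqref{EL} gives
\begin{equation}\label{dbar}
|\db W|\le\rho|W|\le\rho^2,\qquad |\db V|\le\rho|V|\le\rho^{3/2}.
\end{equation}

The symmetry of the sphere gives one more inequality.

\begin{pro}\label{flux}
If $(\phi,\psi)$ is a weak solution on $D_s$, then for almost every $r<s$
\begin{equation}\label{fl}
\Big|\int_{D_r}\Delta\phi\Big|\le C\,r\int_{\partial D_r}\rho^2 .
\end{equation}
\end{pro}

\begin{proof}
Define vector fields $J^{mi}$ by
\[
J^{mi}_\alpha=\phi^i\partial_\alpha\phi^m-\phi^m\partial_\alpha\phi^i+\la e_\alpha\cdot\psi^i,\psi^m\ra .
\]
Then $|J^{mi}|\le C\rho$, and \eqref{con} gives $\nabla\phi^m=J^{mi}\phi^i$. By \eqref{EL},
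\begin{align*}
\dv J^{mi}&=\phi^i\Delta\phi^m-\phi^m\Delta\phi^i+\la\dir\psi^i,\psi^m\ra-\la\psi^i,\dir\psi^m\ra\\
&=\phi^i\la\mu,\psi^m\ra-\phi^m\la\mu,\psi^i\ra-\phi^i\la\mu,\psi^m\ra+\phi^m\la\psi^i,\mu\ra=0 .
\end{align*}
The product rules used here follow by mollification, since $\phi\in L^\infty\cap W^{1,2}$, $\Delta\phi\in L^1$, $\psi\in L^4$ and $\dir\psi\in L^{4/3}$.

If a vector field and its divergence are integrable, the divergence theorem holds on $D_r$ for almost every $r$, as one sees by testing with radial functions. Also, for almost every $r$ the map $\phi$ is absolutely continuous on $\partial D_r$, and differs there from its mean value $c$ by at most $\int_{\partial D_r}\rho$. For such $r$ the flux of $J^{mi}$ through $\partial D_r$ is zero. With $\nu$ the outer normal, we get
\[
\Big|\int_{D_r}\Delta\phi^m\Big|=\Big|\int_{\partial D_r}J^{mi}_\nu\phi^i\Big|
=\Big|\int_{\partial D_r}J^{mi}_\nu(\phi^i-c^i)\Big|\le C\Big(\int_{\partial D_r}\rho\Big)^2 .
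\]
The Cauchy--Schwarz inequality gives \eqref{fl}.
\end{proof}

\begin{thm}\label{reg}
Every weakly Dirac-harmonic map from a spin Riemann surface to $\Sp^n$ is smooth.
\end{thm}

\begin{proof}
Each point is the center of a coordinate disk of arbitrarily small energy. Rescale this disk to $D_5$ and apply Theorem \ref{eps} below.
\end{proof}

\begin{thm}[$\ve$-regularity]\label{eps}
There is $\ve_0=\ve_0(n)>0$ such that every weak solution on $D_5$ with energy $E\le\ve_0$ is smooth on $D_{1/2}$ and satisfies $\rho\le C\sqrt E$ there. For each $j$, its $C^j$ norm on $D_{1/4}$ is bounded in terms of $j$ and $n$.
\end{thm}

The proof takes two lemmas. Both use the Cauchy transform on a disk $B$,
\[
TF(z)=\frac1\pi\int_B\frac{F(w)}{z-w}\,d^2w .
\]
It is bounded on $L^1(B)$ by Fubini's theorem, and $\db TF=F$ in the sense of distributions. We also recall Weyl's lemma: a distribution annihilated by $\db$ is a holomorphic function. The first lemma is \eqref{key}, and it does not require small energy.

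\begin{lem}\label{pot}
If $(\phi,\psi)$ is a weak solution on $D_5$ with energy $E$, then
\[
\int_D\frac{\rho(z)}{|z-a|}\,d^2z\le C\sqrt E\,(1+E)\qquad\text{for all }a\in D .
\]
\end{lem}

\begin{proof}
We have $D\subset D_2(a)$, $D_4(a)\subset D_5$ and $\rho\le|W|+|V|^2$. After moving $a$ to the origin, it suffices to bound the integrals of $|W|/|z|$ and $|V|^2/|z|$ over $D_2$, for a solution on $D_4$. Take $B=D_4$ and write
\[
W=h_1+T\db W,\qquad V=h_2+T\db V .
\]
The functions $h_1,h_2$ are holomorphic, so they are bounded on $D_2$ by their $L^1(D_4)$ norms. By \eqref{dbar} and H\"older's inequality,
\[
|h_1|\le C(E^{1/2}+E),\qquad |h_2|\le C(E^{1/4}+E^{3/4})\qquad\text{on }D_2 .
\]
Thus $\int_{D_2}(|h_1|+|h_2|^2)/|z|\le C\sqrt E(1+E)$.

\emph{The map.} Let $F=\db W=\frac12\Delta\phi$. We split off the leading term of the Cauchy kernel:
\[
\pi\,TF(z)=\frac1z\int_{D_{|z|}}F+\int_{D_4}H(z,w)F(w)\,d^2w,\qquad
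H(z,w)=\frac1{z-w}-\frac{\mathbf 1_{\{|w|<|z|\}}}{z}.
\]
For $w\ne0$, the substitution $z=w\zeta$ gives
\[
\int_\CC\frac{|H(z,w)|}{|z|}\,d^2z=\int_{|\zeta|<1}\frac{d^2\zeta}{|\zeta||\zeta-1|}+\int_{|\zeta|>1}\frac{d^2\zeta}{|\zeta|^2|\zeta-1|},
\]
which is finite and independent of $w$. Hence, by \eqref{fl} and \eqref{dbar},
\[
\int_{D_2}\frac{|TF|}{|z|}\,d^2z\le2\int_0^2\Big|\int_{D_r}F\Big|\frac{dr}r+C\int_{D_4}|F|\le CE .
\]

\emph{The spinor.} From $|V|^2\le|V||h_2|+|V||T\db V|$ we get $|V|^2\le|h_2|^2+2|V||T\db V|$. By \eqref{dbar},
\[
\int_{D_2}\frac{|V||T\db V|}{|z|}\,d^2z\le\int_{D_4}\int_{D_4}\frac{\rho(z)^{1/2}\rho(w)^{3/2}}{|z||z-w|}\,d^2w\,d^2z .
\]
Apply $X^{1/4}Y^{3/4}\le X+Y$ with $X=\rho(z)^2|z/w|^{3/2}$ and $Y=\rho(w)^2|w/z|^{1/2}$. The integrand is then at most
\[
\rho(z)^2\,\frac{|z|^{1/2}}{|w|^{3/2}|z-w|}+\rho(w)^2\,\frac{|w|^{1/2}}{|z|^{3/2}|z-w|}.
\]
By symmetry these two terms have the same integral. Substituting $w=z\zeta$ in the first, we bound it by $E\int_\CC|\zeta|^{-3/2}|\zeta-1|^{-1}d^2\zeta=CE$.
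\end{proof}

\begin{lem}\label{sim}
Let $0\le\rho\in L^2(D)$ satisfy $\int_D\rho(z)|z-a|^{-1}d^2z\le1$ for all $a\in D$. If $U\in L^2(D,\CC^q)$, $\db U\in L^1$ and $|\db U|\le\rho|U|$, then
\[
\|U\|_{L^\infty(D_{1/2})}\le C\|U\|_{L^1(D)} .
\]
\end{lem}

\begin{proof}
Define a matrix function by $A=(\db U)U^*/|U|^2$ where $U\neq0$, and $A=0$ elsewhere. Then $\db U=AU$, and $|A|\le\rho$ in the operator norm. Take $B=D$. By hypothesis, the map $P\mapsto I-T(PA)$ on $L^\infty(D,\CC^{q\times q})$ is a contraction with constant $1/\pi<1/3$. Its fixed point satisfies
\[
\|P-I\|_{L^\infty}\le\tfrac12,\qquad \db P=-PA\in L^2 .
\]
Therefore $\db(PU)=-PAU+PAU=0$, where the product rule follows by mollifying $P$. So $PU$ is holomorphic. Since $\frac12|U|\le|PU|\le\frac32|U|$, the mean value inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eps}]
Choose $\ve_0$ so that the bound in Lemma \ref{pot} is at most $1$ for $E\le\ve_0$. By \eqref{dbar}, Lemma \ref{sim} applies to $W$ and to $V$. It gives $|W|\le CE^{1/2}$ and $|V|\le CE^{1/4}$ on $D_{1/2}$, and so $\rho\le C\sqrt E$ there.

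For higher derivatives we use the classical interior H\"older estimates for $\db$ \cite[Chapter I]{V}. If $U$ and $\db U$ are bounded, then $U\in C^{0,1/2}_{\rm loc}$. If in addition $\db U\in C^{j,1/2}_{\rm loc}$, then $U\in C^{j+1,1/2}_{\rm loc}$. Both statements come with bounds on smaller disks. Take $U=(W,V)$. By \eqref{EL}, $\db U$ is a polynomial in $\phi$, $U$ and $\overline U$, and $\phi$ has one more derivative than $W$. Applying the first statement once and the second repeatedly completes the proof.
\end{proof}

\section{The energy identities}

We begin with the usual consequences of $\ve$-regularity. A \emph{Dirac-harmonic sphere} is a smooth solution on $\Sp^2=\CC\cup\{\infty\}$.

\begin{thm}\label{gap}
A smooth solution of finite energy on $D\setminus\{0\}$ extends smoothly to $D$. A smooth solution of finite positive energy on the complement of a finite subset of $\CC$ extends to a Dirac-harmonic sphere, and its energy exceeds $\ve_0$.
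\end{thm}

\begin{proof}
Multiply a test function by a cut-off that vanishes on $D_s$, equals $1$ outside $D_{2s}$, and has gradient at most $C/s$. In the definition of the weak derivative of $\phi$ and in the weak form of \eqref{EL}, the terms containing this gradient are bounded by a multiple of
\[
\frac1s\int_{D_{2s}}(1+|d\phi|+|\psi|)\le C\,\big\|1+|d\phi|+|\psi|\big\|_{L^2(D_{2s})} ,
\]
which tends to $0$ with $s$. So the pair is a weak solution on $D$, and it is smooth by Theorem \ref{reg}.

The spin structure of $\CC$ is the restriction of that of $\Sp^2$. By conformal invariance, the first assertion therefore applies at $\infty$ as well as at the finite punctures. If the energy were at most $\ve_0$, Theorem \ref{eps} applied to the rescaling at $(a,r)$ would give $r\rho(a)\le C\sqrt{\ve_0}$ for all $a$ and $r$. This would force $\rho\equiv0$.
\end{proof}

The \emph{blow-up set} of a sequence $(\phi_k,\psi_k)$ with densities $\rho_k$ is
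\[
S=\bigcap_{r>0}\Big\{x:\ \liminf_{k\to\infty}\int_{D_r(x)}\rho_k^2\ge\ve_0\Big\},
\]
where on $M$ we use geodesic disks. It can only grow when we pass to a subsequence, and it contains no point near which the $\rho_k$ are uniformly bounded.

\begin{lem}\label{cpt}
Let $(\phi_k,\psi_k)$ be smooth solutions of energy at most $\Lambda$, defined on $X=M$ or on disks exhausting $X=\CC$. Then some subsequence has a finite blow-up set $S$ and converges in $C^\infty_{\rm loc}(X\setminus S)$ to a smooth solution on $X$ of energy at most $\Lambda$.
\end{lem}

\begin{proof}
Pass to a subsequence whose energy measures converge weakly to a measure $m$. Then $S=\{x:m(\{x\})\ge\ve_0\}$, which has at most $\Lambda/\ve_0$ points. Every other point is the center of a disk on which the energy is below $\ve_0$ for large $k$. Theorem \ref{eps} and the Arzel\`a--Ascoli theorem give a further subsequence converging in $C^\infty_{\rm loc}(X\setminus S)$. The limit has energy at most $\Lambda$ by Fatou's lemma, and it extends over $S$ by Theorem \ref{gap}.
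\end{proof}

\begin{thm}[Energy identities]\label{EI}
Let $M$ be a compact spin Riemann surface. Let $(\phi_k,\psi_k)$ be Dirac-harmonic maps from $M$ to $\Sp^n$ with $E(\phi_k,\psi_k)\le\Lambda$, converging weakly in $W^{1,2}\times L^4$ to $(\phi,\psi)$. Then $(\phi,\psi)$ is a smooth Dirac-harmonic map and the blow-up set is finite. Moreover, there are a subsequence, with blow-up set $\{p_1,\dots,p_I\}$, and Dirac-harmonic spheres $(\sigma_i^l,\xi_i^l)$ of positive energy, $1\le i\le I$, $1\le l\le L_i$, such that
\begin{align}
\lim_{k\to\infty}E(\phi_k)&=E(\phi)+\sum_{i=1}^I\sum_{l=1}^{L_i}E(\sigma_i^l),\label{E1}\\
\lim_{k\to\infty}E(\psi_k)&=E(\psi)+\sum_{i=1}^I\sum_{l=1}^{L_i}E(\xi_i^l).\label{E2}
\end{align}
Each $(\sigma_i^l,\xi_i^l)$ is a limit of rescalings whose centers tend to $p_i$.
\end{thm}

We prepare the proof with two lemmas about a single blow-up point. In both, $(\phi_k,\psi_k)$ are smooth solutions on $D_5$ of energy at most $\Lambda$, converging in $C^\infty_{\rm loc}(D_5\setminus\{0\})$ to a smooth solution $(\phi,\psi)$ on $D_5$.

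A \emph{bubble} is a sequence $(a_k,r_k)\to(0,0)$, $r_k>0$, such that the rescalings of $(\phi_k,\psi_k)$ at $(a_k,r_k)$ converge, in $C^\infty_{\rm loc}$ off a finite subset of $\CC$, to a solution of positive energy. By Theorem \ref{gap}, this limit is a Dirac-harmonic sphere of energy greater than $\ve_0$. Two bubbles $(a_k,r_k)$ and $(b_k,t_k)$ are \emph{separated} if
\begin{equation}\label{sep}
\frac{r_k}{t_k}+\frac{t_k}{r_k}+\frac{|a_k-b_k|}{r_k+t_k}\longrightarrow\infty .
\end{equation}
Both notions pass to subsequences.

Let $(a_k^l,r_k^l)$, $1\le l\le L$, be pairwise separated bubbles with limits $(\sigma^l,\xi^l)$. We allow $L=0$. Let $(\sigma^0,\xi^0)$ be the restriction of $(\phi,\psi)$ to $D$. We assign points to bubbles by the size of the density as well as by position. For $R>1$ put
\begin{align*}
G_k^0(R)&=\{z\in D:\ \rho_k(z)<R\},\\
G_k^l(R)&=\{z\in D:\ |z-a_k^l|<Rr_k^l,\ \ R^{-1}<r_k^l\rho_k(z)<R\},\qquad 1\le l\le L,\\
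N_k(R)&=D\setminus\big(G_k^0(R)\cup\dots\cup G_k^L(R)\big).
\end{align*}

\begin{lem}\label{count}
For fixed $R$ and large $k$, the sets $G_k^0(R),\dots,G_k^L(R)$ are disjoint. For $0\le l\le L$,
\begin{equation}\label{G}
\lim_{R\to\infty}\limsup_{k\to\infty}\Big(\big|E(\phi_k;G_k^l(R))-E(\sigma^l)\big|+\big|E(\psi_k;G_k^l(R))-E(\xi^l)\big|\Big)=0 .
\end{equation}
In particular, $L\le\Lambda/\ve_0$.
\end{lem}

\begin{proof}
Let $j,l\ge1$ be distinct. If $G_k^0(R)$ meets $G_k^l(R)$, then $r_k^l>R^{-2}$. If $G_k^j(R)$ meets $G_k^l(R)$, then $R^{-2}<r_k^j/r_k^l<R^2$ and $|a_k^j-a_k^l|<R(r_k^j+r_k^l)$. Neither is possible for large $k$.

Let $l\ge1$, and let $\rho^l$ be the density of $(\sigma^l,\xi^l)$ on $\CC$. After rescaling at $(a_k^l,r_k^l)$, the energy $E(\phi_k;G_k^l(R))$ is the integral of a function $u_k$ with $0\le u_k\le R^2\mathbf 1_{D_R}$. Almost everywhere,
\[
|d\sigma^l|^2\,\mathbf 1_{\{|z|<R,\ R^{-1}<\rho^l<R\}}\le\liminf_{k\to\infty}u_k\le\limsup_{k\to\infty}u_k\le|d\sigma^l|^2 .
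\]
As $R\to\infty$, the left side increases to $|d\sigma^l|^2$. Fatou's lemma, applied from both sides, gives the part of \eqref{G} concerning $\phi_k$. The same argument applies to $|\psi_k|^4$. For $l=0$ it applies without rescaling, with the set $\{z\in D:\rho<R\}$ on the left. Disjointness and \eqref{G} now give $L\ve_0\le\sum_{l}E(\sigma^l,\xi^l)\le\Lambda$.
\end{proof}

Because $L$ is bounded, we may pass to a subsequence and choose the family so that no further subsequence has $L+1$ pairwise separated bubbles. We call such a family \emph{maximal}.

\begin{lem}\label{point}
For a maximal family and any $\delta>0$ there is $R_0$ such that, for all $R\ge R_0$ and $k\ge R_0$,
\begin{equation}\label{pw}
\rho_k(z)\le\delta\sum_{l=1}^L\frac1{|z-a_k^l|}\qquad\text{for all }z\in N_k(R).
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Along a subsequence there are then $R_k\to\infty$ and points $y_k\in N_k(R_k)$ at which \eqref{pw} fails. With $s_k=1/\rho_k(y_k)$, we have
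\begin{equation}\label{far}
|y_k-a_k^l|>\delta s_k\qquad(1\le l\le L).
\end{equation}
Since $y_k\notin G_k^0(R_k)$, we have $s_k\to0$. Hence also $y_k\to0$, because the $\rho_k$ are uniformly bounded on compact subsets of $D_5\setminus\{0\}$.

We first find a bubble near $y_k$. Let $b_k$ maximize
\[
\big(\tfrac12\delta s_k-|z-y_k|\big)\rho_k(z)\qquad\text{on }\{|z-y_k|\le\tfrac12\delta s_k\},
\]
and put $t_k=1/\rho_k(b_k)$ and $d_k=\frac12\delta s_k-|b_k-y_k|$. Comparison with $z=y_k$ gives $d_k\ge\frac12\delta t_k$, and so $t_k\le s_k$. On $D_{d_k/2}(b_k)$ the first factor is at least $d_k/2$, so $\rho_k\le2/t_k$ there. Thus the density of the rescaling at $(b_k,t_k)$ equals $1$ at the origin and is at most $2$ on $D_{\delta/4}$. By Lemma \ref{cpt}, a subsequence of these rescalings converges smoothly off a finite set that does not contain the origin. The limit has density $1$ at the origin, so $(b_k,t_k)$ is a bubble.

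By maximality, this bubble is not separated from all the others. Along a further subsequence, the expression in \eqref{sep} is therefore bounded for some $l\geq 1$. This gives a constant $K$ with $r_k^l\le Kt_k$ and $|b_k-a_k^l|\le Kr_k^l$. On the other hand, \eqref{far} and $|b_k-y_k|\le\frac12\delta s_k$ give $\frac12\delta s_k\le|b_k-a_k^l|$. Consequently
\[
\frac{\delta}{2K}\le\frac{r_k^l}{s_k}\le K,\qquad |y_k-a_k^l|\le2Kr_k^l .
\]
So $y_k\in G_k^l(R_k)$ for large $k$, which contradicts $y_k\in N_k(R_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EI}]
Take a subsequence as in Lemma \ref{cpt}. Its limit agrees with the weak limit $(\phi,\psi)$, which is therefore a smooth solution. Its blow-up set $\{p_1,\dots,p_I\}$ contains that of the original sequence and does not change under further subsequences.

Choose disjoint conformal coordinate disks $D_5$ centered at the $p_i$. Passing to a subsequence $I$ times, choose a maximal family of bubbles in each. Fix one of these disks and let $\delta>0$. For large $R$ and $k$, Lemmas \ref{point} and \ref{pot} give
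\[
\int_{N_k(R)}\rho_k^2\le\delta\sum_{l=1}^L\int_D\frac{\rho_k(z)}{|z-a_k^l|}\,d^2z\le\delta\,LC\sqrt\Lambda\,(1+\Lambda).
\]
For fixed $R$ and large $k$, the sets $N_k(R),G_k^0(R),\dots,G_k^L(R)$ partition $D$. Let $k\to\infty$, then $R\to\infty$, and then $\delta\to0$. By \eqref{G} we obtain
\[
\lim_{k\to\infty}E(\phi_k;D)=E(\phi;D)+\sum_{l=1}^LE(\sigma^l),\qquad
\lim_{k\to\infty}E(\psi_k;D)=E(\psi;D)+\sum_{l=1}^LE(\xi^l).
\]
Outside the $I$ unit disks the convergence is smooth. Adding the contributions proves \eqref{E1} and \eqref{E2}.
\end{proof}

\begin{rem}
Every $p_i$ carries at least one bubble. Indeed, $\rho_k\ge R$ on $N_k(R)$, so for $L=0$ the estimate \eqref{pw} says that $N_k(R)$ is empty. The $\rho_k$ would then be uniformly bounded near $p_i$, which is impossible at a blow-up point.
\end{rem}

\end{document}
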